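\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}
\title[Error estimates for $G$--expectations]{Error estimates for discrete $G$--expectations without strong approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dolinsky's error estimate for the discrete time approximation of $G$--expectations of path dependent payoffs. The strong invariance principle is replaced by a Taylor expansion of the discrete value function, which is first minimized over nearby pasts and then mollified in the current position. The argument also improves the rate from $n^{\epsilon-1/8}$ to $n^{-1/6}$.
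\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the speed at which controlled random walks approximate Peng's $G$--expectation \cite{P}. By \cite{DHP}, a $G$--expectation is a supremum of ordinary expectations over the martingale laws whose volatility stays in a given compact convex set. In finance it is the super--replication price under volatility uncertainty (see \cite{DM}).

Convergence of discrete time approximations was established by Dolinsky, Nutz and Soner \cite{DNS}. For payoffs which depend on the whole path and on its quadratic variation, Dolinsky \cite{D} bounded the error of an $n$--step scheme by a multiple of $n^{\epsilon-1/8}$, and of $n^{-1/8}$ if the payoff is bounded. He couples a general martingale with a controlled walk, using a total variation estimate and a measurable coupling lemma of Sakhanenko \cite{S}. Tan \cite{T} obtained the same rates for another scheme by the same technique. We know of no other proof in this generality.

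For a Lipschitz function of the terminal value there is a more direct method. Krylov \cite{K2} mollifies the value function, applies Taylor's formula as in Lindeberg's proof of the central limit theorem, and gets the rate $n^{-1/6}$. With a path dependent payoff this meets an obstacle: the position which is perturbed at one step belongs to the past at the next step, and so mollifying it destroys the dynamic programming inequality. We observe that the inequality survives \emph{exactly} if one first takes the minimum over all nearby pasts. As a result no coupling is needed, there is no exceptional event to estimate, and bounded and unbounded payoffs are treated together.

The ingredients have clear precedents. Optimizing over small perturbations before mollifying is the idea of Krylov's shaking of coefficients \cite{K1}. Smoothing the current position with a compactly supported kernel also underlies the couplings in \cite{S} and \cite{D}. Estimates in the invariance principle which avoid a common probability space appear in Borovkov and Sakhanenko \cite{BS}. Zhou, Sakhanenko and Guo \cite{ZSG} use Lindeberg's method to bound the Prokhorov distance between a Wiener process and adaptively normalized one dimensional sums under a sublinear expectation. Our minimum plays the role of the neighborhood of a set of paths in such estimates. From \cite{D} we keep the passage through the Gaussian scheme and the routine moment and interpolation bounds, which are all proved below.

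Section 2 contains the setting and the statements. Section 3 contains the smoothing argument and Section 4 the routine bounds. They are combined in Section 5.

\section{Preliminaries and main results}
Let $\mathbb S^d$ be the space of symmetric $d\times d$ matrices and let $\D\subset\mathbb S^d$ be a nonempty compact convex set of nonnegative definite matrices. We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, and $\|\cdot\|$ for the supremum norm of a path or a finite sequence. Other norms on $\R^d$ and $\mathbb S^d$ would only change the constants. Put $\sqrt\D=\{\sqrt A:A\in\D\}$ and $\sigma=\max_{\gamma\in\sqrt\D}|\gamma|$, so that $|A|\le\sigma^2$ for $A\in\D$.

Let $B$ be the canonical process on $\Omega=C([0,1];\R^d)$. Denote by $\mathcal P_\D$ the set of laws under which $B$ is a martingale, $B_0=0$, and $\qv B$ is absolutely continuous with $d\qv B/dt\in\D$. The payoff $F:\Omega\times C([0,1];\mathbb S^d)\to\R$ is assumed to satisfy
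\begin{equation}\label{F}
|F(u,v)-F(\tilde u,\tilde v)|\le H_1e^{H_2(\|u\|+\|\tilde u\|+\|v\|+\|\tilde v\|)}\big(\|u-\tilde u\|+\|v-\tilde v\|\big)
\end{equation}
for some $H_1,H_2>0$. Its $G$--expectation is
\[
V=\sup_{P\in\mathcal P_\D}E_PF(B,\qv B).
\]

Fix a distribution $\nu$ on $\R^d$ with mean zero, identity covariance and an everywhere finite moment generating function. An example is $\nu_g=N(0,I)$. Let $Y_1,\dots,Y_n$ be independent with law $\nu$, and let $\mathcal A^\nu_n$ be the set of martingales
\[
M_k=\frac1{\sqrt n}\sum_{j=1}^k\phi_j(Y_1,\dots,Y_{j-1})Y_j,\qquad 0\le k\le n,
\]
where the $\phi_j$ are Borel maps into $\sqrt\D$. The predictable variation of $M$ is $\qv M_k=\frac1n\sum_{j\le k}\phi_j^2$. For $u=(u_0,\dots,u_n)$ let $\mathcal W_nu$ be the path which equals $u_k$ at time $k/n$ and is affine between these times. The function $F_n(u;v)=F(\mathcal W_nu,\mathcal W_nv)$ also satisfies \eqref{F}. The discrete value is
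\[
V^\nu_n=\sup_{M\in\mathcal A^\nu_n}\E F_n(M;\qv M).
\]
The letter $C$ denotes constants which depend only on $\nu$ and on the fixed data $d,\D,H_1,H_2$. Any further dependence is shown by a subscript.

\begin{thm}\label{thm1}
There is a constant $C$ such that $|V^\nu_n-V|\le Cn^{-1/6}$ for all $n\in\mathbb N$.
\end{thm}

The value $V_n^\nu$ is computed by dynamic programming. We use commas for concatenation of sequences, and write $u_{0:k}=(u_0,\dots,u_k)$ and $\Delta u_k=u_k-u_{k-1}$. For $v\in(\mathbb S^d)^{k+1}$ and $\gamma\in\sqrt\D$ let $v^\gamma=(v,v_k+\gamma^2/n)$. Set $J^{\nu,n}_n=F_n$ and, for $k<n$ and $u\in(\R^d)^{k+1}$,
\begin{equation}\label{J}
J^{\nu,n}_k(u;v)=\max_{\gamma\in\sqrt\D}\int J^{\nu,n}_{k+1}\Big(u,u_k+\frac{\gamma y}{\sqrt n};v^\gamma\Big)\,d\nu(y).
\end{equation}
Let $h^{\nu,n}_k(u;v)$ be any Borel maximizer, and define $M=M^{\nu,n}\in\mathcal A_n^\nu$ by
\[
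M_0=0,\qquad \Delta M_{k+1}=n^{-1/2}h^{\nu,n}_k(M_{0:k};\qv M_{0:k})Y_{k+1}.
\]
Lemma \ref{dp} confirms that these objects exist and that
\begin{equation}\label{opt}
V^\nu_n=J^{\nu,n}_0(0;0)=\E F_n(M^{\nu,n};\qv{M^{\nu,n}}).
\end{equation}
The Gaussian scheme yields nearly optimal laws in continuous time.

\begin{thm}\label{thm2}
Let $W$ be a standard $d$--dimensional Brownian motion with natural filtration $(\mathcal F^W_t)$, and construct $M^{\nu_g,n}$ from $Y_k=\sqrt n(W_{k/n}-W_{(k-1)/n})$. Let $P_n$ be the law of the continuous martingale $M^n_t=\E(M^{\nu_g,n}_n\,|\,\mathcal F^W_t)$, $t\in[0,1]$. Then $P_n\in\mathcal P_\D$, and there is a constant $C$ such that
\[
V<E_{P_n}F(B,\qv B)+Cn^{-1/6}\qquad\text{for all }n\in\mathbb N.
\]
\end{thm}

\begin{rem}
Since $n^{-1/6}\le n^{-1/8}$, these statements contain the two main theorems of \cite{D}, for bounded as well as unbounded $F$.
\end{rem}

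\section{The main tool}
Fix $n$, and let $\mu$ stand for either $\nu$ or $\nu_g$. We first single out the martingales to be compared with the scheme. By the inequality
\begin{equation}\label{coord}
e^{a|x|}\le\sum_{i=1}^d\big(e^{a\sqrt d\,x^i}+e^{-a\sqrt d\,x^i}\big),\qquad a>0,\ x\in\R^d,
\end{equation}
the number $K(a)=\int e^{a\sigma|y|}d\nu(y)+2d\,e^{da^2\sigma^2/2}$ is finite, and
\begin{equation}\label{K}
\int e^{a|\gamma y|}\,d\mu(y)\le K(a),\qquad\gamma\in\sqrt\D.
\end{equation}
For a square integrable martingale $(X_k,\cG_k)_{k=0}^n$ in $\R^d$ put $\qv X_k=\sum_{j=1}^k\E(\Delta X_j\Delta X_j^\top|\cG_{j-1})$. Call $X$ \emph{admissible} if $X_0=0$ and, for all $1\le k\le n$ and $a>0$, almost surely
\begin{equation}\label{adm}
n\Delta\qv X_k\in\D,\qquad \E\big(e^{a\sqrt n|\Delta X_k|}\,\big|\,\cG_{k-1}\big)\le K(a).
\end{equation}
In this case $\|\qv X\|\le\sigma^2$. By \eqref{K}, all elements of $\mathcal A^\mu_n$ are admissible.

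\begin{lem}\label{main}
Let $L>0$, and let $J_k:(\R^d)^{k+1}\times(\mathbb S^d)^{k+1}\to\R$, $0\le k\le n$, be continuous functions such that
\begin{gather}
|J_k(\tilde u;v)-J_k(u;v)|\le Le^{L(\|u\|+\|v\|)}\|\tilde u-u\|\quad\text{if }\|\tilde u-u\|\le1,\label{lip}\\
J_k(u;v)\ge\int J_{k+1}\Big(u,u_k+\frac{\gamma y}{\sqrt n};v^\gamma\Big)\,d\mu(y)\quad\text{for }k<n,\ \gamma\in\sqrt\D.\label{sup}
\end{gather}
Then every admissible martingale $X$ satisfies
\[
\E J_n(X;\qv X)\le J_0(0;0)+C_Ln^{-1/6}\,\E e^{L\|X\|}.
\]
\end{lem}

\begin{proof}
Let $\theta\in(0,1]$ and fix a smooth probability density $\rho$ supported in the unit ball of $\R^d$. Split $u=(p,x)$ into the past $p=u_{0:k-1}$ and the current position $x=u_k$. Define
\[
g_k(p,x;v)=\min_{\|\tilde p-p\|\le\theta}J_k(\tilde p,x;v),\qquad
w_k(p,x;v)=\int g_k(p,x+\theta z;v)\rho(z)\,dz,
\]
with $g_0=J_0$. These functions are continuous, and by \eqref{lip} they grow at most exponentially in $(p,x)$, uniformly for bounded $v$. In view of \eqref{K} and \eqref{adm}, all the integrals below converge absolutely.

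\emph{Step 1: the functions $w_k$ satisfy \eqref{sup}.} Let $\|\tilde p-p\|\le\theta$ and $|z|\le1$. The sequence $(\tilde p,x+\theta z)$ is within distance $\theta$ of $(p,x)$, so it competes in the minimum which defines $g_{k+1}(p,x,\,\cdot\,;v^\gamma)$. Hence \eqref{sup} gives
\[
J_k(\tilde p,x+\theta z;v)\ge\int g_{k+1}\Big(p,x,x+\theta z+\frac{\gamma y}{\sqrt n};v^\gamma\Big)\,d\mu(y).
\]
Minimizing over $\tilde p$ and integrating against $\rho(z)\,dz$, we get
\begin{equation}\label{wsup}
w_k(p,x;v)\ge\int w_{k+1}\Big(p,x,x+\frac{\gamma y}{\sqrt n};v^\gamma\Big)\,d\mu(y).
\end{equation}

\emph{Step 2: $w_k$ is close to $J_k$ and smooth in $x$.} Put $\Lambda=Le^{L(\|(p,x)\|+\|v\|)}$. By \eqref{lip}, the difference $\delta(z)=g_k(p,x+\theta z;v)-J_k(p,x;v)$ satisfies $|\delta(z)|\le\theta\Lambda$ for $|z|\le1$. Since $\int\rho=1$ and $\int D^3\rho=0$, at the point $(p,x;v)$ we have
\begin{equation}\label{wreg}
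|w_k-J_k|=\Big|\int\delta\rho\,dz\Big|\le\theta\Lambda,\qquad
|D_x^3w_k|=\theta^{-3}\Big|\int\delta\,D^3\rho\,dz\Big|\le C\theta^{-2}\Lambda.
\end{equation}

\emph{Step 3: Taylor's formula.} Fix $k<n$. The matrix $\gamma=(n\Delta\qv X_{k+1})^{1/2}\in\sqrt\D$ and the function
\[
\varphi(y)=w_{k+1}(X_{0:k},X_k+y;\qv X_{0:k+1})
\]
are $\cG_k$--measurable. By \eqref{wreg}, $\varphi(y)$ differs from its second order Taylor polynomial at $0$ by at most
\[
C_L\theta^{-2}e^{L\|X_{0:k}\|}|y|^3e^{L|y|}\le 6C_L\theta^{-2}n^{-3/2}e^{L\|X_{0:k}\|}e^{(L+1)\sqrt n|y|}.
\]
Given $\cG_k$, the increment $\Delta X_{k+1}$ has mean zero and covariance $\gamma^2/n$, and so does $\gamma y/\sqrt n$ under $\mu$. The Taylor polynomial therefore has the same mean under both laws. Bounding the two remainders by \eqref{adm} and \eqref{K}, we obtain
\[
\E\big(\varphi(\Delta X_{k+1})\,\big|\,\cG_k\big)\le\int\varphi\Big(\frac{\gamma y}{\sqrt n}\Big)\,d\mu(y)+C_L\theta^{-2}n^{-3/2}e^{L\|X_{0:k}\|}.
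\]
Here $\varphi(\Delta X_{k+1})=w_{k+1}(X_{0:k+1};\qv X_{0:k+1})$, while by \eqref{wsup} the integral is at most $w_k(X_{0:k};\qv X_{0:k})$. Take expectations and sum over $k$. Then use \eqref{wreg} to replace $w_n$ and $w_0$ by $J_n$ and $J_0$. This yields
\[
\E J_n(X;\qv X)\le J_0(0;0)+C_L\big(\theta+\theta^{-2}n^{-1/2}\big)\E e^{L\|X\|},
\]
and we choose $\theta=n^{-1/6}$.
\end{proof}

\section{Auxiliary lemmas}
The first lemma controls the exponential factor in Lemma \ref{main}.

\begin{lem}\label{exp}
For every $a>0$ and every admissible $X$ we have $\E e^{a\|X\|}\le C_a$.
\end{lem}

\begin{proof}
Let $b=a\sqrt d$ and $N=\pm bX^i$. From \eqref{adm} and the inequalities
\[
e^t\le1+t+\tfrac12t^2e^{|t|}\le1+t+n^{-1}e^{2\sqrt n|t|}
\]
we get $\E(e^{\Delta N_k}|\cG_{k-1})\le1+K(2b)/n$, so $\E e^{N_n}\le e^{K(2b)}$. Doob's $L^2$ inequality for the submartingale $e^{N/2}$ gives $\E\max_ke^{N_k}\le4e^{K(2b)}$. Now apply \eqref{coord}.
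\end{proof}

Next we check that the value functions of the scheme meet the assumptions of Lemma \ref{main}.

\begin{lem}\label{dp}
The functions $J_k=J_k^{\mu,n}$ are continuous, Borel maximizers $h_k^{\mu,n}$ exist, and \eqref{opt} holds for $\mu$. Moreover \eqref{lip} and \eqref{sup} hold, with $L\le C$.
\end{lem}

\begin{proof}
By backward induction, dominated convergence and the compactness of $\sqrt\D$, the integral in \eqref{J} is continuous in $(u,v,\gamma)$, and $J_k$ is continuous with at most exponential growth. A jointly continuous function which is maximized over a fixed compact metric space has a Borel maximizer \cite[Theorem 18.19]{AB}. Inequality \eqref{sup} is immediate from \eqref{J}.

Fix $k,u,v$. For $M\in\mathcal A_n^\mu$ let $u\oplus M=(u,u_k+M_1,\dots,u_k+M_{n-k})$, and define $v\oplus\qv M$ in the same way. By \eqref{J}, the process
\[
J_{k+j}\big((u\oplus M)_{0:k+j};(v\oplus\qv M)_{0:k+j}\big),\qquad0\le j\le n-k,
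\]
is a supermartingale. It is a martingale if each $\phi_{j+1}$, $j<n-k$, is the value of $h^{\mu,n}_{k+j}$ at the displayed argument. Thus
\[
J_k(u;v)=\max_{M\in\mathcal A_n^\mu}\E F_n(u\oplus M;v\oplus\qv M),
\]
and the case $k=0$ gives \eqref{opt}. Finally, $\|\tilde u\oplus M-u\oplus M\|=\|\tilde u-u\|$. So for $\|\tilde u-u\|\le1$, \eqref{F} implies
\[
|J_k(\tilde u;v)-J_k(u;v)|\le H_1\|\tilde u-u\|\,e^{2H_2(\|u\|+\|v\|+1+\sigma^2)}\sup_{M\in\mathcal A^\mu_n}\E e^{2H_2\|M\|},
\]
and \eqref{lip} follows from Lemma \ref{exp}.
\end{proof}

The last lemma links continuous and discrete time.

\begin{lem}\label{grid}
Let $(Z_t,\mathcal H_t)_{t\in[0,1]}$ be a continuous martingale such that $Z_0=0$ and $\qv Z$ is absolutely continuous with $d\qv Z/dt\in\D$. Then $X_k=Z_{k/n}$ is admissible for the filtration $\cG_k=\mathcal H_{k/n}$, and
\[
\E|F(Z,\qv Z)-F_n(X;\qv X)|\le Cn^{-1/4}.
\]
\end{lem}

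\begin{proof}
Put $A_k=\qv Z_{k/n}$, so that $\Delta\qv X_k=\E(\Delta A_k|\cG_{k-1})$. Since $\D$ is closed and convex, it contains $n\Delta A_k$ and hence $n\Delta\qv X_k$. The exponential supermartingales of $Z^i$ give $\E(e^{\lambda\sqrt n\Delta X^i_k}|\cG_{k-1})\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\R$. By \eqref{coord}, $X$ is admissible. Lemma \ref{exp} and monotone convergence along the dyadic grids then show that $\E e^{a\|Z\|}\le C_a$.

By the Burkholder--Davis--Gundy inequality,
\[
\E\|Z-\mathcal W_nX\|^4\le16\sum_{k=0}^{n-1}\E\max_{k/n\le t\le(k+1)/n}|Z_t-Z_{k/n}|^4\le\frac Cn.
\]
The martingale $A-\qv X$ has increments bounded by $2\sigma^2/n$, so Doob's inequality gives $\E\|A-\qv X\|^2\le16\sigma^4/n$. Also $\|\qv Z-\mathcal W_nA\|\le\sigma^2/n$. Thus $\|Z-\mathcal W_nX\|+\|\qv Z-\mathcal W_n\qv X\|$ has $L^2$ norm at most $Cn^{-1/4}$. The exponential factor in \eqref{F} is at most $e^{2H_2(\|Z\|+\sigma^2)}$, and the Cauchy--Schwarz inequality finishes the proof.
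\end{proof}

\section{Proof of the main results}
By Lemmas \ref{main}, \ref{exp} and \ref{dp}, every admissible $X$ satisfies
\begin{equation}\label{key}
\E F_n(X;\qv X)\le V^\mu_n+Cn^{-1/6},\qquad\mu\in\{\nu,\nu_g\}.
\end{equation}
First take $\mu=\nu$ and $X_k=B_{k/n}$ under an arbitrary $P\in\mathcal P_\D$, and use Lemma \ref{grid}. Then take $\mu=\nu_g$ and an arbitrary $X\in\mathcal A^\nu_n$. This gives
\begin{equation}\label{two}
V\le V^\nu_n+Cn^{-1/6},\qquad V^\nu_n\le V^{\nu_g}_n+Cn^{-1/6}.
\end{equation}

Now let $M=M^{\nu_g,n}$ be as in Theorem \ref{thm2}. The matrices $\gamma_k=h^{\nu_g,n}_k(M_{0:k};\qv M_{0:k})$ are $\mathcal F^W_{k/n}$--measurable and $M_n=\int_0^1\gamma_{\lfloor ns\rfloor}dW_s$. Therefore
\[
M^n_t=\int_0^t\gamma_{\lfloor ns\rfloor}\,dW_s,\qquad \frac{d\qv{M^n}_t}{dt}=\gamma^2_{\lfloor nt\rfloor}\in\D.
\]
The process $M^n$ is also a martingale in its own filtration, with the same quadratic variation. Hence $P_n\in\mathcal P_\D$, and under $P_n$ the pair $(B,\qv B)$ has the law of $(M^n,\qv{M^n})$. Sampling $M^n$ at the times $k/n$ returns $M$, whose predictable variation for $(\mathcal F^W_{k/n})$ is $\frac1n\sum_{j<k}\gamma_j^2=\qv M_k$. So \eqref{opt} and Lemma \ref{grid} with $Z=M^n$ give
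\begin{equation}\label{three}
V^{\nu_g}_n\le E_{P_n}F(B,\qv B)+Cn^{-1/4}\le V+Cn^{-1/4}.
\end{equation}
By \eqref{two} and \eqref{three}, the four numbers $V$, $V_n^\nu$, $V_n^{\nu_g}$ and $E_{P_n}F(B,\qv B)$ lie within $Cn^{-1/6}$ of one another. Enlarging $C$ makes the inequalities strict, and Theorems \ref{thm1} and \ref{thm2} follow. \qed

\end{document}
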